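# When polarizations generate: arbitrary reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz classified the representations of simple groups whose vector invariants are generated by polarizations. We remove the hypothesis of simplicity. For every k ≥ 2 we list all irreducible reductive linear groups, connected or not, finite or not, that have a nonconstant invariant and whose invariants of k vectors are generated by polarizations. We also give a necessary and sufficient criterion for reducible representations. It is a complete classification for finite groups and for complexified real representations of compact groups.

## 1. Introduction

Let $G\subset GL(V)$ be a complex reductive group with identity component $G^0$. Put $A=\mathbb C[V]^G$ and $B_k=\mathbb C[kV]^G$. The *polarizations* of $f\in A$ are the coefficients of $f(s_1v_1+\dots+s_kv_k)$ as a polynomial in the $s_i$. They generate a subalgebra $\mathrm{Pol}_k\subset B_k$. We say that $(P_k)$ holds if $\mathrm{Pol}_k=B_k$.

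### Previous results

Schwarz [S] classified the representations of simple groups with $(P_k)$. He conjectured that a finite group with $(P_2)$ is generated by reflections. This follows at once from the recent solution of Fogarty's question by Satriano and Shen [SS] (see §4), so we do not claim it as new.

We use the Shephard–Todd notation for reflection groups. Property $(P_k)$ holds for all $k$ for $O_n$ and $S_n$ (Weyl [We]), for type $B_n$ and the dihedral groups (Hunziker [H]), and for $G(m,1,n)$ (Domokos [D]). Polarizations do not suffice for $W(D_n)$, $n\ge4$ (Wallach [Wa]), or for $W(F_4)$ [H].

Weaker statements are known more generally. For finite groups, polarizations separate orbits [DKW]. For real finite groups, "generalized polarizations" generate [MR]. The general question of when $(P_k)$ holds is raised again in [K, Question 5.5]. I know of no classification beyond Schwarz's.

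### New results

Let $T_n$ be the diagonal torus of $SL_n$.

**Theorem A.** *Let $G\subset GL(V)$ be reductive and irreducible, with $A\ne\mathbb C$, and let $k\ge2$. Then $(P_k)$ holds if and only if, up to conjugacy, $(G,k)$ is in the following table.*

| | $G$ | $k$ |
|---|---|---|
| 1 | $S_{n+1}$ on $\mathbb C^n$; $G(m,1,n)$ ($m\ge2$ or $n=1$); $G(m,m,2)$ ($m\ge3$); $G_6$; $G_{14}$; $G_{23}=W(H_3)$ | all |
| 2 | $G(m,m,n)$ with $m\ge3$ and $3\le n\le m+1$; $G_{24}$; $G_{27}$ | $2$ |
| 3 | $O_n$, $n\ge2$ | all |
| 4 | $SO_n$, $n\ge3$ | $k<n$ |
| 5 | $\mathrm{Spin}_7$ on $\mathbb C^8$ | $2,3$ |
| 6 | $\mathsf G_2$ and $\mathsf G_2\times\{\pm1\}$ on $\mathbb C^7$ | $2$ |
| 7 | $T_n\rtimes S_n$ on $\mathbb C^n$, $n\ge3$ | $2$ |
| 8 | $G^0$ is the image of $SL_n$ on $S^2\mathbb C^n$, of $SL_n\times SL_n$ on $\mathbb C^n\otimes\mathbb C^n$, of $SL_{2n}$ on $\Lambda^2\mathbb C^{2n}$ (all with $n\ge3$), or of $E_6$ on $\mathbb C^{27}$; and $G$ fixes the determinant, Pfaffian or cubic form | $2$ |

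For arbitrary $V$, write $V=V_0\oplus V_+$ with $V_+=V_1\oplus\dots\oplus V_s$. Here $V_1,\dots,V_s$ are irreducible and have nonconstant invariants, and $V_0$ is the sum of the irreducible summands that have none. Let $\Gamma_i$ be the image of $G$ in $GL(V_i)$, and $\Gamma$ its image in $\prod_{i\ge1}\Gamma_i$. Put $K_i=\Gamma_i^0$ if $\Gamma_i$ is finite, or is $T_n\rtimes S_n$, or is $O_n$ with $n\le k$. Otherwise put $K_i=\Gamma_i$.

**Theorem B.** *For $k\ge2$, property $(P_k)$ holds if and only if:*

1. *each $(\Gamma_i,k)$ is in the table;*
2. *$\Gamma$ contains $\prod\Gamma_i^0$ and maps onto $\prod\Gamma_i/K_i$;*
3. *$\mathbb C[kV_0]^M=\mathbb C$, where $M\subset G$ is the stabilizer of a general point of $kV_+$.*

*If the general orbit in $V$ is closed, (3) can be replaced by $V_0=0$.*

The last sentence covers all finite groups and all orthogonal representations. In general, condition (3) is a criterion and not a list. We do not enumerate modules without invariants, of which every group containing the scalars gives an example.

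**Corollary C.** *For every reductive group, $(P_2)$ implies that $A$ is a polynomial ring and that $\mathbb C[V]$ is a free $A$-module.*

No proof below uses a computer.

## 2. Preliminaries

The group $GL_k$ acts on $B_k$ and preserves $\mathrm{Pol}_k$. An element has *type* $\lambda$ if it lies in the isotypic component indexed by the partition $\lambda$. By Cauchy's formula, the polarizations span the invariants whose types have one row. So $(P_k)$ says that only one-row types occur in $B_{k,+}/B_{k,+}^2$.

The multiplicity of $\lambda$ in this space is independent of $k$, once $k$ is at least the number of rows. It vanishes if $\lambda$ has more than $\dim V$ rows. Thus $(P_{k+1})$ implies $(P_k)$, and $(P_{\dim V})$ implies every $(P_k)$.

A product of $j$ polarizations involves only types with at most $j$ rows. If $d_1$ is the least positive degree in $A$, then under $(P_k)$:

$$\text{a nonzero invariant whose type has } j \text{ rows has degree at least } jd_1.\tag{2.1}$$

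We use Schwarz's inheritance lemmas [S, Lemmas 2.1, 2.2]: *$(P_k)$ passes to submodules and to slice representations at closed orbits.* In particular, for finite groups it passes to parabolic subgroups, that is, pointwise stabilizers of subspaces.

**Lemma 2.1.** *Let $Gv$ be closed and $H=G_v$. If $(P_2)$ holds, then $\mathbb C[V]^H$ is generated by the homogeneous components of the functions $w\mapsto h(v+w)$, $h\in A$. If $(P_3)$ holds, then $(V,H)$ has $(P_2)$.*

*Proof.* The set $Gv\times kV$ is closed in $(k+1)V$. Hence $\phi\mapsto\phi(v,\cdot)$ maps $B_{k+1}$ onto $\mathbb C[kV]^H$. It sends polarizations of $h$ to polarizations of the components of $h(v+\cdot)$. Take $k=1,2$. ∎

## 3. Theorem A for infinite groups

In §§3.1–3.4, $G$ is infinite and irreducible, $r=\dim A\ge1$, and $(P_2)$ holds. Irreducibility gives $V^{G^0}=0$.

### 3.1. A root decomposition

The model for this step is the theory of polar representations [DK], but we do not assume polarity or stability.

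Choose a Hermitian inner product on $V$ such that $G$ is stable under the adjoint $*$. Let $v$ have minimal length in the closed orbit over a general point of $V/\!/G$. Put $H=G_v$, $\mathfrak c=V^H$ and $N=N_G(H)$. We use two standard results.

- Kempf–Ness [KN]: $H^*=H$, and every vector $c$ with $\mathfrak gc\perp c$ has a closed orbit.
- Luna–Richardson [LR]: restriction gives $A\cong\mathbb C[\mathfrak c]^N$.

Let $\mathfrak m$ be the complement of $\mathfrak h$ in $\mathfrak g$ for the trace form. It is stable under $H$ and $*$.

By Lemma 2.1, $(V^*)^H$ is spanned by the differentials $d_vh$, $h\in A$. These kill $\mathfrak gv$. Hence $\mathfrak gv\perp\mathfrak c$ and $\mathfrak m^H=0$. It follows that $N/H$ is finite, that $\dim\mathfrak c=r$, and that

$$\mathfrak g\mathfrak c\perp\mathfrak c.\tag{3.1}$$

Thus all points of $\mathfrak c$ have closed orbits. The map $\mathfrak c\to V/\!/G^0$ is finite, hence onto. So every closed $G^0$-orbit meets $\mathfrak c$.

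Write $V=\mathfrak c\oplus\mathfrak gv\oplus U$ orthogonally. The slice at $v$ is $\mathfrak c\oplus U$, and the choice of $v$ gives $\mathbb C[U]^H=\mathbb C$. By inheritance, $\mathbb C[2U]^H=\mathbb C$. Therefore, for each irreducible $H$-module $E$, at least one of $E$ and $E^*$ is absent from $U$.

On $\mathfrak m$ define an inner product $(X,Y)=\langle Xv,Yv\rangle$ and a bilinear form $b(X,Y)=(X,Y^*)=\langle YXv,v\rangle$. The form $b$ is nondegenerate and $H$-invariant, and it is symmetric by (3.1). For $c\in\mathfrak c$ write

$$Xc=(T_cX)v+R_cX,\qquad T_c\in\mathrm{End}_H(\mathfrak m),\quad R_c\in\mathrm{Hom}_H(\mathfrak m,U).$$

By (3.1), $b(T_cX,Y)=\langle YXc,v\rangle$ is symmetric in $X,Y$. So the Hermitian adjoint of $T_c$ is $T_c^\dagger X=(T_c(X^*))^*$. Also by (3.1), $\|Xc\|=\|X^*c\|$, which reads

$$\|T_cX\|^2+\|R_cX\|^2=\|T_c^\dagger X\|^2+\|R_c(X^*)\|^2.\tag{3.2}$$

Suppose $E$ is absent from $U$. Then $R_c$ vanishes on the isotypic component $\mathfrak m_E$. Sum (3.2) over an orthonormal basis of $\mathfrak m_E$. The terms with $T_c$ and $T_c^\dagger$ cancel, so $R_c$ also vanishes on $\mathfrak m_{E^*}$. Hence $R_c=0$, and (3.2) says that $T_c$ is normal.

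Since $T_c$ is complex linear in $c$, we get $[T_c,T_{c'}^\dagger]=0$ for all $c,c'$. So the $T_c$ are simultaneously unitarily diagonalizable. There are distinct $\alpha_i\in\mathfrak c^*$ and nonzero $H$-submodules $\mathfrak m_i$ with

$$\mathfrak m=\bigoplus\mathfrak m_i,\qquad Xc=\alpha_i(c)Xv\quad(X\in\mathfrak m_i).$$

The $\mathfrak m_i$ are mutually orthogonal for both $(\,,)$ and $b$. Hence they are $*$-stable.

### 3.2. Splitting the module

By Lemma 2.1, every $H$-invariant quadratic form on $\mathfrak gv\cong\mathfrak m$ is the restriction of a Hessian $D_v^2h$ with $h\in A$. For any $G^0$-invariant $h$, differentiating $h(e^{tX}x)$ twice gives

$$D_x^2h(Xx,Xx)=-d_xh(X^2x).\tag{3.3}$$

So the restriction depends only on $d_vh$, and

$$\dim(S^2\mathfrak m^*)^H\le r.\tag{3.4}$$

The forms $b|_{\mathfrak m_i}$ are independent, so there are at most $r$ of the $\alpha_i$. Their common kernel lies in $V^{G^0}=0$. They therefore form a basis of $\mathfrak c^*$. Let $e_1,\dots,e_r$ be the dual basis, and let $W_i$ be the span of $G^0e_i$.

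Let $X_a$ be a basis of $\mathfrak g$ consisting of self-adjoint operators and orthonormal for the trace form. The operator $\sum X_a^2$ commutes with $G$, so it is a scalar $\kappa>0$. The spaces $\mathfrak ge_i=\mathfrak m_iv$ are mutually orthogonal. Thus $\kappa\langle e_i,e_j\rangle=\sum_a\langle X_ae_i,X_ae_j\rangle=0$ for $i\ne j$.

The common annihilator of the $e_j$, $j\ne i$, is the $*$-stable subalgebra $\mathfrak g_i=\mathfrak h+\mathfrak m_i$. Since $\mathfrak g=\mathfrak g_i+\mathfrak g_{e_i}$, the Poincaré–Birkhoff–Witt theorem gives $W_i=\mathcal U(\mathfrak g_i)e_i$. This space is orthogonal to $e_j$, and hence to $W_j$, for $j\neq i$. The sum of the $W_i$ contains all closed orbits, so $V=\bigoplus W_i$.

Let $\tilde G$ be the product of the images of $G^0$ in the $GL(W_i)$. For $c=\sum c_ie_i$ we have $\mathfrak gc=\bigoplus\mathfrak g(c_ie_i)$. So the closed orbit $G^0c$ is open in $\tilde Gc$, and the two are equal. A $G^0$-invariant therefore agrees with some $\tilde G$-invariant on $\overline{G^0\mathfrak c}$, and hence everywhere. Each $\mathbb C[W_i]^{G^0}$ is normal, graded and nonconstant, and their dimensions add up to $r$. Consequently

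$$\mathbb C[V]^{G^0}=\mathbb C[f_1,\dots,f_r],\qquad \mathbb C[W_i]^{G^0}=\mathbb C[f_i],$$

with $f_i$ homogeneous.

For $g\in G$, the orbit $G^0gv$ meets $\mathfrak c$, and it does so in a point whose stabilizer is $H$. So $G=G^0N$. The group $N$ permutes the hyperplanes $\ker\alpha_i$, because their union is $\{c:\mathfrak g_c\ne\mathfrak h\}$. Thus $G$ permutes the $W_i$ and the lines $\mathbb Cf_i$, transitively by irreducibility. In particular the $f_i$ have a common degree $d$.

### 3.3. There is only one invariant

**Proposition 3.1.** *We have $r=1$ and $A=\mathbb C[V]^{G^0}=\mathbb C[f]$.*

*Proof.* Let $h=p(f_1,\dots,f_r)\in A_+\setminus A_+^2$ be homogeneous of degree $n$. Since $G$ acts linearly on the span of the $f_i$, the function

$$\theta(x,w)=\sum_i(\partial_ip)(f_1(x),\dots,f_r(x))\,D_x^2f_i(w,w)$$

is $G$-invariant. By $(P_2)$,

$$\theta=D^2h_0+\sum a_j\,D^2h_j+\sum b_l\,dh_l'\,dh_l'',$$

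where $b_l\in A$, the other functions are homogeneous elements of $A_+$, and $h_0$ has degree $n$.

Setting $w=x$ gives $(d-1)h\equiv(n-1)h_0$ modulo $A_+^2$. Setting $w=X_ax$, summing over $a$ and using (3.3) gives $h\equiv h_0$. Hence $n=d$.

So $A$ is generated by linear combinations of the $f_i$. As $\dim A=r$, it contains every $f_i$. Transitivity forces $r=1$. ∎

By (3.4), $\mathfrak m$ now has no proper nonzero $H$-submodule on which $b$ is nondegenerate. Let $\mathfrak a\ne0$ be the center of $\mathfrak g$ or a $G$-stable semisimple ideal. Its projection to $\mathfrak m$ is stable under $H$ and $*$, hence nondegenerate. It is nonzero because $V^{\mathfrak a}=0$. Therefore

$$\mathfrak av=\mathfrak gv,\tag{3.5}$$

and the corresponding normal subgroup is transitive on $G^0v$.

### 3.4. Identifying the group

**The center of $\mathfrak g$ is nonzero.** By (3.5), $G^0v$ is a torus of positive dimension. No semisimple group is transitive on such a torus, so (3.5) shows that $G^0$ is a torus. Since $G^0v$ spans $V$, the weights have multiplicity one, and $G$ permutes them transitively. Hence $f=x_1\cdots x_n$.

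Any integer relation among the weights gives an invariant monomial after adding a multiple of $(1,\dots,1)$. So all relations are multiples of $(1,\dots,1)$, and $G^0=T_n$. Thus $G\subset T_n\rtimes S_n$. The group $S_n$ acts faithfully on $\mathbb C[2V]^{T_n}$ and fixes the polarizations of $f$. So $(P_2)$ forces $G=T_n\rtimes S_n$. For $n=2$ this is $O_2$.

From now on $G^0$ is semisimple. Then $\dim B_k\ge k\dim V-\dim G$, so

$$\dim V-\dim G\le1,\qquad 2\dim V-\dim G\le d+1.\tag{3.6}$$

**Square matrices.** Suppose $V=\mathbb C^n\otimes\mathbb C^n$ and $G^0$ is the image of $L_1\times L_2$, with $L_i\subset SL_n$ semisimple or trivial. Then $f=\det$, since the determinant is an irreducible invariant. By (3.6), $L_1\times L_2$ has codimension at most $n-1$ in $SL_n\times SL_n$. A proper reductive subgroup of $SL_n$ has codimension at least $n$. So $L_1=L_2=SL_n$, and we are in row 3, 4 or 8.

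**Reduction to simple groups.** Let $Z$ be the identity component of the stabilizer of $f$ in the centralizer of $G^0$ in $GL(V)$. The reductive group $\hat G=GZ$ fixes $f$, so it also has $(P_2)$. If $V$ had several $G^0$-isotypic components, $\hat G^0$ would be nonabelian with a central torus, which we have excluded. So $V=E\otimes\mathbb C^m$ with $E$ irreducible under $G^0$, and $Z=SL_m$. In particular $\hat G^0$ is irreducible.

Suppose $\hat{\mathfrak g}=\mathfrak a\oplus\mathfrak b$ with nonzero $\hat G$-stable ideals. If $m>1$, take $\mathfrak a=\mathfrak g$ and $\mathfrak b=\mathfrak{sl}_m$. Write $V=E_1\otimes E_2$ accordingly. By (3.5) for $\hat G$, there is $v\ne0$ with $\mathfrak av=\mathfrak bv$. The smallest subspace $E'\subset E_1$ with $v\in E'\otimes E_2$ is then $\mathfrak a$-stable, so $E'=E_1$. The same holds for the second factor. Hence $\dim E_1=\dim E_2$, which is the case of square matrices.

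Otherwise $m=1$, and $G$ permutes the $s$ simple factors of $G^0$ transitively. Then $\dim V=n^s\le s(n^2-1)+1$ for some $n\ge2$. The case $s=2$ is that of square matrices. For $s\ge3$ only $SL_2^3$ on $(\mathbb C^2)^{\otimes3}$ remains. It has $d=4$ and violates (3.6).

**$G^0$ is simple.** By Sato and Kimura [SK], the irreducible connected simple linear groups with one-dimensional quotient are those in rows 4–6 and 8, together with the following.

- $SL_7$ on $\Lambda^3\mathbb C^7$, $SL_8$ on $\Lambda^3\mathbb C^8$, and $\mathrm{Spin}_{14}$ on $\mathbb C^{64}$. Here $d=7,16,8$ and $2\dim V-\dim G=22,49,37$, contradicting (3.6).
- $\mathrm{Spin}_9$ on $\mathbb C^{16}$. Here $\mathfrak m=\mathbb C^7\oplus\mathbb C^8$ under $H^0=\mathrm{Spin}_7$, contradicting (3.4).
- Six symplectic modules, of $SL_2$, $Sp_6$, $SL_6$, $\mathrm{Spin}_{11}$, $\mathrm{Spin}_{12}$ and $E_7$. Their general orbits are closed hypersurfaces, so $\dim\mathfrak m\ge3$.

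In the symplectic cases $G$ preserves the form $\omega$ up to roots of unity. Define $u$ by $\omega(u,\cdot)=d_vf$. Then $\omega(u,v)\ne0$, so $u\notin\mathfrak c$, and $H$ acts on $\mathbb Cu$ by a nontrivial character of finite order. This character cannot occur in $U$, since $\mathbb C[U]^H=\mathbb C$. So it occurs in $\mathfrak m$. This gives a nondegenerate submodule of dimension at most $2$, a contradiction.

Finally, $G$ fixes $f$, and the normalizers of $\mathsf G_2$ in $O_7$ and of $\mathrm{Spin}_7$ in $O_8$ are $\mathsf G_2\times\{\pm1\}$ and $\mathrm{Spin}_7$. So $G$ is in rows 3–8.

### 3.5. The values of $k$

Rows 3 and 4 are Weyl's theorems. The connected simple groups in rows 5, 6 and 8 are treated in [S, Theorem 4.3, Corollary 4.4].

The case of $SL_n\times SL_n$ is classical. Reduction to conjugation invariants of $x^{-1}w$ gives $B_2\subset\mathrm{Pol}_2[1/\det x]$. Denominators are unnecessary, because $\det(sx+tw)$ runs through all binary forms of degree $n$.

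Property $(P_2)$ passes to overgroups that fix $f$. For row 7 it is Hermite reciprocity, recalled in §4.1. It remains to exclude $(P_3)$ in rows 6–8.

- In row 6, $\dim B_3\ge21-14=7$, but there are only six polarizations.
- In row 7, let $\Delta$ be the minor of three vectors on the first three coordinates, and let $x$ be the first vector. The $S_n$-symmetrization of $(\Delta x_4\cdots x_n)^2$ is nonzero, has degree $2n$, and has type $(2n-4,2,2)$. This contradicts (2.1).
- In row 8, $V$ is a simple Jordan algebra of degree $d\ge3$. Take $v$ to be its unit. By Lemma 2.1, the traceless part would have $(P_2)$ for $G_v$. This module is irreducible, its group is infinite, and it has $d-1\ge2$ independent invariants. This contradicts Proposition 3.1.

## 4. Theorem A for finite groups

The part of $B_2$ that is linear in the second vector is the module of invariant 1-forms. Under $(P_2)$ it is generated by the $dh$, $h\in A$. Satriano and Shen [SS, Theorem 1.5] prove that, for finite $G$, surjectivity of $\Omega^1_{V/G}\to(\Omega^1_V)^G$ forces $V/G$ to be smooth. So $G$ is a reflection group. This is our only use of [SS].

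We now go through the Shephard–Todd list. Degrees, reflections and parabolic subgroups are taken from [LT] and [OT, Appendices B, C]. The groups $S_{n+1}$ and $G(m,1,n)$ are covered by [We, D]. Write $\mathbf x,\mathbf w$ for the two vectors, and put $\delta=\det(\mathbf x,\mathbf w)$ in rank two.

### 4.1. Imprimitive groups

Let $1<p<m$ and $q=m/p$. The group $G(m,p,2)$ has $d_1=2q$, and it has the invariant $(x_1x_2)^{q-2}\delta^2$ of degree $2q$. This violates (2.1). By inheritance, $G(m,p,n)$ fails $(P_2)$ for all $n\ge2$.

**Proposition 4.1.** *For $m,n\ge2$, the group $G(m,m,n)$ has $(P_2)$ if and only if $n\le m+1$.*

*Proof.* Let $R=\mathbb C[s,t]=\bigoplus R_j$ and $N_a=\bigoplus_{j\ge0}R_{a+jm}$. Then

$$\mathbb C[2V]=R^{\otimes n},\qquad B_2=\bigoplus_{a=0}^{m-1}S^nN_a,$$

where $S^n$ denotes symmetric tensors. The summand $S^nN_0$ is the invariant ring of $G(m,1,n)$. It is generated by the polarizations $[h]=\sum_i1\otimes\dots\otimes h\otimes\dots\otimes1$, with $h\in R_{jm}$ and $j\ge1$.

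Products of $a$ polarizations of $x_1\cdots x_n$ span $S^nR_a$. This is Hermite reciprocity: a symmetric polynomial of degree at most $a$ in each variable has degree at most $a$ in the elementary symmetric functions. It also proves $(P_2)$ for $T_n\rtimes S_n$, whose invariant ring is $\bigoplus_{a\ge0} S^nR_a$.

*Necessity.* The part of $S^nN_1$ of degree $n+m$ is isomorphic to $R_{m+1}\otimes S^{n-1}R_1$, of dimension $(m+2)n$. Its intersection with $\mathrm{Pol}_2$ is $[R_m]\cdot S^nR_1$, of dimension at most $(m+1)(n+1)$. So $(P_2)$ forces $n\le m+1$.

*Sufficiency.* Let $n\le m+1$ and $1\le a<m$. By induction on degree, it suffices to show that $S^nN_a=S^nR_a+\sum_h[h]S^nN_a$.

A linear functional on a graded piece of $S^nN_a$ gives a polynomial $\Phi$ of degree $n$ in finitely many components of $u=(u_0,u_1,\dots)\in N_a$. It kills $[h]S^nN_a$ exactly when $d_u\Phi(hu)=0$. We must show that if this holds for all $h$, then $\Phi$ depends only on $u_0$.

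Suppose instead that $u_j$, with $j\ge1$, is the last component on which $\Phi$ depends. Put $M=jm$. Fix $u_1,\dots,u_j$ in general position and consider $\partial\Phi/\partial u_j$ as a function of $u_0$. It is a nonzero polynomial map $\lambda:R_a\to R_{a+M}^*$, of degree at most $n-1\le M$, with

$$\lambda(u_0)(u_0R_M)=0.$$

Put $u_0=(\alpha s+\beta t)g$ with $g\in R_{a-1}$ fixed, and let $c_i=\lambda(u_0)(gs^it^{M+1-i})$. Then $\alpha c_{i+1}+\beta c_i=0$ for $0\le i\le M$. So $\alpha^{M+1}$ divides $c_0$. As $c_0$ has degree at most $M$ in $\alpha,\beta$, all $c_i$ vanish.

Thus $\lambda(u_0)$ kills $(u_0/\ell)R_{M+1}$ for every linear factor $\ell$ of $u_0$. For squarefree $u_0$, the forms $u_0/\ell$ span $R_{a-1}$. Hence $\lambda=0$, a contradiction. ∎

For $n=2$, $(P_2)$ implies all $(P_k)$. The group $G(2,2,3)$ is $S_4$.

The groups $G(m,m,3)$ with $m\ge3$, $G_{24}$ and $G_{27}$ have $d_1\ge3$. They fix the square of the determinant of three vectors, which has type $(2,2,2)$. By (2.1) they fail $(P_3)$. By inheritance, so does $G(m,m,n)$ for all $m,n\ge3$.

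### 4.2. Primitive groups of rank two

Let $e=|\det G|$. Since $\delta^e$ is invariant, (2.1) requires $e\ge d_1$.

| group | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 19 | 20 | 21 | 22 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $d_1$ | 4 | 6 | 4 | 12 | 8 | 8 | 12 | 24 | 6 | 8 | 6 | 12 | 20 | 20 | 30 | 60 | 12 | 12 | 12 |
| $e$ | 3 | 3 | 6 | 6 | 4 | 4 | 12 | 12 | 2 | 2 | 6 | 6 | 5 | 10 | 15 | 30 | 3 | 6 | 2 |

Only $G_6$, $G_{10}$ and $G_{14}$ remain.

The highest weight vectors in $\mathbb C[2V]$ are the $h(\mathbf x)\delta^j$. Let $h_i$ be the product of the equations of the mirrors whose pointwise stabilizer has order $i$. By Stanley [St], $h\delta^j$ is invariant exactly when $h\in A\prod h_i^{a_i}$, where $0\le a_i<i$ and $a_i+j\equiv0\pmod i$.

For $G_{10}$ we have $\deg h_4=6$. The invariant $h_4\delta^3$ has degree $12$ and violates (2.1).

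For $G_6$ and $G_{14}$, $(\deg h_2,\deg h_3)$ is $(6,4)$ and $(12,8)$ respectively. The invariant highest weight vectors are generated, as an $A$-algebra, by

$$h_2h_3^2\delta,\qquad h_3\delta^2,\qquad h_2\delta^3,\qquad\delta^6.$$

If $h\delta^i$ and $h'\delta^j$ lie in $\mathrm{Pol}_2$, then so does $(h,h')_l\,\delta^{i+j+l}$, where $(\,,)_l$ is the $l$-th transvectant.

Let $f,g$ be the basic invariants. We may take $f=x^4+2\sqrt{-3}\,x^2y^2+y^4$ for $G_6$, and $f=x^5y-xy^5$ for $G_{14}$. The forms $(f,g)_1$, $(f,f)_2$ and $(f,(f,f)_2)_1$ are nonzero, the last because $f$ is squarefree and so is prime to its Hessian. Comparing degrees, they give the first three generators. The constant $(f,(f,f)_2)_4$ for $G_6$, or $(f,f)_6$ for $G_{14}$, is nonzero and gives $\delta^6$. So both groups have $(P_2)$, and hence every $(P_k)$.

### 4.3. Exclusions in higher rank

The groups $G_{25}$, $G_{26}$, $G_{32}$ have the parabolic subgroup $G_4$. The group $G_{31}$ has the parabolic subgroup $G(4,2,2)$, and $G_{33},\dots,G_{37}$ have $G(2,2,4)$. All of these fail $(P_2)$. Three groups of rank four remain.

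**$W(F_4)$ and $W(H_4)$.** Their degrees are $2,6,8,12$ and $2,12,20,30$. Put $e=4$ and $e=6$ respectively. By these degrees and the Clebsch–Gordan rule, the only elements of type $(e,e)$ in $\mathrm{Pol}_2$ are the multiples of $|\mathbf x\wedge\mathbf w|^e$.

Split $\omega=\mathbf x\wedge\mathbf w$ into its self-dual and anti-self-dual parts $\omega_\pm$. Over $\mathbb R$, every pair with $|\omega_+|=|\omega_-|$ occurs. The rotation subgroup acts on the self-dual forms through the octahedral or icosahedral group. So it fixes a form $\psi(\omega_+)$ of degree $e$ that is nonconstant on the sphere. A reflection $\sigma$ exchanges the two summands. Then $\psi(\omega_+)+\psi(\sigma\omega_-)$ is an invariant of type $(e,e)$ that is not a multiple of $|\omega|^e$. So $(P_2)$ fails.

**$G_{29}$.** This group is generated by $G(4,4,4)$ and the reflection $\sigma$ with root $(1,1,1,1)$. Its degrees are $4,8,12,20$, and its quartic invariant is $f=\sum x_i^4-12x_1x_2x_3x_4$. The elements of type $(6,6)$ in $\mathrm{Pol}_2$ are the multiples of the cubic invariant of the binary quartic $f(s\mathbf x+t\mathbf w)$.

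In Plücker coordinates put

$$\Pi=(p_{12}^2-p_{34}^2)(p_{13}^2-p_{24}^2)(p_{14}^2-p_{23}^2).$$

It is fixed by permutations and by $\mathrm{diag}(i,-i,1,1)$. The involution $\sigma$ exchanges its three self-dual linear factors with its three anti-self-dual ones, up to signs, so $\sigma$ fixes it too. Thus $\Pi$ is a nonzero invariant of type $(6,6)$.

At $\mathbf x=(1,1,0,0)$, $\mathbf w=(0,0,1,2)$ we have $\Pi=0$. The quartic there is $2s^4-24s^2t^2+17t^4$, with cubic invariant $2(-4)17-(-4)^3\ne0$. So $\Pi\notin\mathrm{Pol}_2$.

## 5. The icosahedral, Klein and Valentiner groups

It remains to prove $(P_2)$ for $G_{23}$, $G_{24}$, $G_{27}$, and $(P_3)$ for $G_{23}$. The basic invariants $f,g,h$ have degrees $(2,6,10)$, $(4,6,14)$ and $(6,12,30)$ respectively. We take $f$ to be $x^2+y^2+z^2$, Klein's quartic $x^3y+y^3z+z^3x$, or Wiman's sextic (see [DIK])

$$10x^3y^3+9(x^5+y^5)z-45x^2y^2z^2-135xyz^4+27z^6.$$

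In the last two cases $g$ is the Hessian determinant of $f$. Put $q_0=1,3,6$ respectively. Let $J\subset\mathbb C[2V]$ be the ideal generated by the polarizations of $f$.

**Lemma 5.1.** *Every invariant of type $(p,q)$ with $q>q_0$ lies in $J$.*

**Lemma 5.2.** *Every invariant of degree at most $q_0$ in $\mathbf w$ lies in $\mathrm{Pol}_2$.*

These lemmas give $(P_2)$ by induction on degree. Indeed, an invariant highest weight vector lies in $\mathrm{Pol}_2$ or in $J$. In the second case, averaging writes it as a combination of polarizations of $f$ with invariant coefficients of lower degree.

### Proof of Lemma 5.1

Put $\mathbf x=(x,y,z)$ and $\xi=\mathbf x\times\mathbf w=(a,b,c)$, so that $ax+by+cz=0$. The highest weight vectors of type $(p,q)$ are the forms of bidegree $(p-q,q)$ in $(\mathbf x,\xi)$.

Let $I\subset\mathbb C[a,b,c]$ be the ideal generated by the coefficients, with respect to $u$, of

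$$f(\xi\times u)=f(bu_3-cu_2,\ cu_1-au_3,\ au_2-bu_1).$$

It is $G$-stable. It lies in $J$ because $\xi\times u=(\mathbf x\cdot u)\mathbf w-(\mathbf w\cdot u)\mathbf x$.

For $G_{23}$, the ideal $I$ contains $ab$, $a^2+b^2$ and their cyclic shifts. So it contains all quadrics.

For $G_{24}$, the coefficients of $u_3^4$, $u_2^2u_3^2$, $u_1u_2^3$, $u_1u_2u_3^2$, $u_1u_3^3$ are

$$-ab^3,\quad-3abc^2,\quad3a^2bc-c^4,\quad3a^3c-3b^2c^2,\quad a^3b+b^3c.$$

With their cyclic shifts, these span all quartics.

For $G_{27}$, we use the following coefficients and their images under $a\leftrightarrow b$.

| monomial | coefficient |
|---|---|
| $u_3^6$ | $-10a^3b^3$ |
| $u_1^2u_2^2u_3^2$ | $-90abc^4+270a^2b^2c^2+810a^3b^3$ |
| $u_1^3u_2^3$ | $-10c^6+90abc^4+810a^2b^2c^2-540a^3b^3$ |
| $u_2^5u_3$ | $45abc^4-135a^5c$ |
| $u_2^6$ | $27a^6-9ac^5$ |
| $u_1^5u_2$ | $135b^4c^2+9ac^5-162ab^5$ |

Put $\mu=a^2b^2c^2$. Modulo $I$ we obtain

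$$a^3b^3\equiv0,\quad abc^4\equiv3\mu,\quad a^5c\equiv b^5c\equiv\mu,\quad c^6\equiv108\mu,$$
$$ac^5\equiv3a^6,\quad 15b^4c^2\equiv18ab^5-ac^5.$$

Then $108a\mu\equiv ac^6\equiv3a^6c\equiv3a\mu$. Hence $a\mu\equiv b\mu\equiv0$, and $c^2\mu=ab\cdot abc^4\equiv0$.

The group $G_{27}=\{\pm1\}\times3.A_6$ contains $\tau=\mathrm{diag}(\zeta,\zeta^{-1},1)$, where $\zeta$ has order $5$. By the character table of $3.A_6$ [At], every irreducible representation has a nonzero $\tau$-fixed vector. So a $G$-module vanishes as soon as its $\tau$-invariants vanish. The relations above show that every $\tau$-invariant sextic in $\xi$ is congruent to a multiple of $\mu$.

A $\tau$-invariant monomial of degree $8$ in $\xi$ is $ab$ or $c^2$ times a $\tau$-invariant sextic, so it lies in $I$. Hence $I$ contains all forms of degree $8$. This covers $q\ge8$.

Next consider a $\tau$-invariant monomial $zm$, $xm$ or $ym$ of bidegree $(1,7)$.

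- In $zm$, the monomial $m$ is $c$ times an invariant sextic, or is $a^6b$ or $ab^6$. Each is congruent to a multiple of $c\mu$, and $zc\mu=-(xa+yb)\mu\equiv0$.
- In $xm$, the monomial $m$ is $a$ times an invariant sextic, or is $b^4c^3$. The first kind lies in $I$, and $15b^4c^3\equiv a(18b^5c-c^6)\equiv0$.
- The case $ym$ is symmetric.

So $J$ contains all forms of bidegree $(1,7)$. This covers $q=7$ and $p\ge8$. There are no invariants of type $(7,7)$, because $G$ contains the scalars of order $6$. ∎

### Proof of Lemma 5.2

For $G_{23}$ this is Solomon's theorem [So] that $df,dg,dh$ generate the invariant 1-forms. For the other two groups we use the determinant method behind that theorem (see also Gutkin's theorem in [LT]). Their reflections all have order two, and there are $\nu=21$ and $\nu=45$ of them.

**The criterion.** Invariants of degree $\ell$ in $\mathbf w$ are equivariant maps $V\to\mathbb C[V]_\ell$. The $(-1)$-eigenspace of a reflection on $\mathbb C[V]_\ell$ has dimension

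$$n_\ell=1,2,4,6,9,12\qquad(\ell=1,\dots,6).$$

So the determinant of any $\binom{\ell+2}2$ such maps vanishes to order at least $n_\ell$ on each mirror. If some such determinant is nonzero of degree $\nu n_\ell$, it divides all the others. By Cramer's rule, the corresponding maps are then an $A$-basis. We construct such a family inside $\mathrm{Pol}_2$.

**Initial forms.** Let $v=(1,0,0)$ and $w'=(0,y,z)$. For a highest weight vector $\phi\in\mathrm{Pol}_2$ of type $(p,q)$, put $\tilde\phi(y,z)=\phi(v+w',w')$. Let $\mathrm{in}\,\phi$ be its lowest homogeneous part, of degree $j\ge q$. Initial forms are multiplicative, and $\mathrm{in}\,\phi=\phi(v,w')$ whenever the latter is nonzero.

For $j\le\ell\le p$, let $\phi^{(\ell)}\in\mathrm{Pol}_2$ be the coefficient of $t^{\ell-q}$ in $\phi(\mathbf x+t\mathbf w,\mathbf w)$. It has degree $\ell$ in $\mathbf w$. For $\mathbf w=(x,y,z)$, the highest weight property gives

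$$\phi(v+t\mathbf w,\mathbf w)=t^{-q}(1+tx)^p\,\tilde\phi\Big(\frac{ty}{1+tx},\frac{tz}{1+tx}\Big).$$

Therefore

$$\phi^{(\ell)}(v,\mathbf w)=\binom{p-j}{\ell-j}x^{\ell-j}\,\mathrm{in}\,\phi+(\text{terms of higher degree in }y,z).\tag{5.1}$$

For $0\le j\le q_0$ we will choose a set $\mathcal F_j$ of $j+1$ such vectors, each with $p\ge q_0$, whose initial forms are a basis of $\mathbb C[y,z]_j$. By (5.1), the $\phi^{(\ell)}$ with $\phi\in\mathcal F_0\cup\dots\cup\mathcal F_\ell$ are then independent at $v$. Their determinant is nonzero of degree

$$D_0+\dots+D_\ell-\ell\binom{\ell+2}2,\tag{5.2}$$

where $D_j$ is the sum of the total degrees in $\mathcal F_j$.

Write $\sim$ for equality up to a nonzero constant. For Klein's quartic, $g\sim xy^5+yz^5+zx^5-5x^2y^2z^2$. So $\mathrm{in}f=y$ and $\mathrm{in}\,g\sim z$.

For Wiman's sextic, $\mathrm{in}f\sim z$. By $\tau$-invariance, the only monomials of $g$ that can have degree at most $3$ in $y,z$ are $x^{11}y$ and $x^{10}z^2$. The first has coefficient $-45^2\cdot60$, so $\mathrm{in}\,g\sim y$.

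In both cases $f(v)=g(v)=0$, so $h(v)\ne0$. We take

$$\mathcal F_0=\{h\},\qquad\mathcal F_j=\{f^j,f^{j-1}g,\dots,g^j\}\quad(j=1,2,3).$$

**The group $G_{24}$.** Here $D_j=14,10,30,60$. For $\ell=1,2,3$, formula (5.2) gives $21,42,84$. These equal $21n_\ell$, as required.

**The group $G_{27}$.** Regard $f$ and $g$ as the binary forms $f(s\mathbf x+t\mathbf w)$ and $g(s\mathbf x+t\mathbf w)$. Let $\phi_1,\dots,\phi_4$ be the leading coefficients of the transvectants

$$(f,f)_4,\qquad(f,g)_4,\qquad(f,f)_6,\qquad(f,(f,f)_4)_2.$$

They are highest weight vectors in $\mathrm{Pol}_2$, of types $(8,4)$, $(14,4)$, $(6,6)$ and $(12,6)$.

Write $f(v+tw')=\sum\binom6if_it^i$ and $g(v+tw')=\sum\binom{12}ig_it^i$. Then

$$f_0=f_2=g_0=g_3=0,\quad f_1\sim z,\quad f_3\sim y^3,\quad f_4\sim y^2z^2,\quad f_5\sim yz^4,\quad g_1\sim y.$$

The leading coefficient of $(f,g)_l$ is $\sum_i(-1)^i\binom lif_ig_{l-i}$. The coefficient of $s^3t$ in $(f,f)_4$ is a nonzero multiple of $f_0f_5-3f_1f_4+2f_2f_3$. Hence

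$$\mathrm{in}\,\phi_1\sim f_1f_3\sim y^3z,\qquad\mathrm{in}\,\phi_2\sim f_3g_1\sim y^4,$$
$$\mathrm{in}\,\phi_3\sim3f_1f_5+5f_3^2\sim yz^5+\gamma y^6,\qquad\mathrm{in}\,\phi_4\sim f_1^2f_4\sim y^2z^4,$$

for a constant $\gamma$. So we can take

$$\mathcal F_4=\{f^4,f^3g,f^2g^2,\phi_1,\phi_2\},\qquad\mathcal F_5=f\mathcal F_4\cup\{g\phi_2\},$$
$$\mathcal F_6=\{f^6,\phi_3,\phi_4,f^2\phi_1,f^2\phi_2,fg\phi_2,g^2\phi_2\}.$$

Now $D_j=30,18,54,108,120,180,198$. For $\ell=1,\dots,6$, formula (5.2) gives $45,90,180,270,405,540$. These equal $45n_\ell$, as required. ∎

### Three vectors for $G_{23}$

A highest weight vector with three rows is divisible by $\Delta=\det(\mathbf x_1,\mathbf x_2,\mathbf x_3)$. If it is invariant, the quotient has positive degree, since $\Delta$ is not invariant. The identity

$$\Delta\,\mathbf x_i=(\mathbf x_i\cdot\mathbf x_1)\,\mathbf x_2\times\mathbf x_3+(\mathbf x_i\cdot\mathbf x_2)\,\mathbf x_3\times\mathbf x_1+(\mathbf x_i\cdot\mathbf x_3)\,\mathbf x_1\times\mathbf x_2$$

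shows that the invariant lies in the ideal generated by the inner products. By averaging, it lies in $B_{3,+}^2$. Together with $(P_2)$ this gives $(P_3)$, and hence every $(P_k)$. Theorem A is proved. ∎

## 6. Proof of Theorem B and Corollary C

Our first step is a variant of [S, Lemma 3.1]. If $V=V'\oplus V''$ as $G$-modules, then $GL_k\times GL_k$ acts on $B_{k,+}/B_{k,+}^2$. A constituent of positive degree in both summands, restricted to the diagonal $GL_k$, contains a type with at least two rows. So $(P_k)$ holds exactly when it holds for $V'$ and $V''$, and $B_k=\mathbb C[kV']^G\otimes\mathbb C[kV'']^G$.

By Theorem A, $(P_k)$ is therefore equivalent to condition (1) together with

$$\mathbb C[kV_+]^\Gamma=\mathbb C[kV_+]^{\prod\Gamma_i},\tag{6.1}$$
$$\mathbb C[kV]^G=\mathbb C[kV_+]^G.\tag{6.2}$$

In that case $A=\bigotimes_{i\ge1}\mathbb C[V_i]^{\Gamma_i}$. Each factor is generated by one form or is the invariant ring of a reflection group. This proves Corollary C.

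Assume (1) and (6.1). Taking integral closures in $\mathbb C[kV_+]$ shows that $\Gamma^0$ and $\prod\Gamma_i^0$ have the same invariants. Each $\Gamma_i^0$ is trivial, semisimple, or some $T_n$.

The partial derivatives of a nonconstant homogeneous invariant span a copy of $V_i$ in $\mathbb C[V_i]$. So $\mathrm{End}(V_i)$ embeds in $\mathbb C[2V_i]$. Suppose a simple ideal $\mathfrak a$ of $\mathrm{Lie}\,\Gamma$ acts nontrivially on both $V_i$ and $V_j$, with $i\ne j$. Its Killing form gives a $\Gamma^0$-invariant in $\mathfrak a\otimes\mathfrak a\subset\mathbb C[2V_i]\otimes\mathbb C[2V_j]$ that is not $\Gamma_i^0$-invariant, a contradiction.

Likewise, every character of the product of the tori $T_n$ occurs in the functions on the corresponding summands. So a proper subtorus would have extra invariants. Hence $\Gamma^0=\prod\Gamma_i^0$.

By §§3.4–3.5, $K_i$ is the kernel of the action of $\Gamma_i$ on $\mathbb C[kV_i]^{\Gamma_i^0}$. Galois theory now shows that, given (1), equation (6.1) is equivalent to (2).

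Assume (1) and (2). For each infinite group in the table, a general $v\in V_i$ has a closed orbit, and $V_i=\mathbb Cv\oplus\mathfrak gv$ is an orthogonal module for its stabilizer. General orbits in orthogonal modules are closed [L]. So general orbits in $kV_i$, and hence in $kV_+$, are closed.

An invariant of degree $j>0$ in $kV_0$ is an equivariant map $kV_+\to\mathbb C[kV_0]_j$. Since general orbits are closed, the values of these maps at a general point fill $\mathbb C[kV_0]_j^M$. Thus (6.2) is equivalent to (3).

Finally, under (6.2) no element of $A$ involves $V_0$, so every closed orbit in $V$ lies in $V_+$. If general orbits are closed, this forces $V_0=0$. ∎
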